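\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\op}{\operatorname}
\newcommand{\Ga}{\Gamma}
\newcommand{\ga}{\gamma}
\newcommand{\La}{\Lambda}
\newcommand{\al}{\alpha}
\newcommand{\e}{\varepsilon}
\newcommand{\ba}{\backslash}
\newcommand{\br}{\mathbb R}
\newcommand{\fa}{\mathfrak a}
\newcommand{\F}{\mathcal F}
\newcommand{\E}{\mathcal E}
\newcommand{\T}{\mathcal T}
\newcommand{\B}{\mathcal B}
\newcommand{\PP}{\mathcal P}
\newcommand{\yg}{\mathfrak Y_\Gamma}
\newcommand{\oi}{\op{i}}
\newcommand{\BR}{\op{BR}}
\newcommand{\BMS}{\op{BMS}}
\newcommand{\im}{\op{im}}
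\newcommand{\osc}{\op{osc}}

\begin{document}

\title[Ergodic decompositions beyond Anosov subgroups]{Ergodic decompositions of geometric measures beyond Anosov subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Ga$ be a Zariski dense discrete subgroup of a connected semisimple real algebraic group $G$, with minimal parabolic subgroup $P=MAN$. For Borel Anosov $\Ga$, Lee and Oh proved that the $P^\circ$-minimal subsets of $\Ga\ba G$ give the $N$-ergodic components of Burger--Roblin measures and the $A$-ergodic components of Bowen--Margulis--Sullivan measures. We extend both results to groups with one transverse limit point in some flag variety. These include Anosov and transverse subgroups with respect to any parabolic subgroup, and all groups dividing an irreducible non-symmetric convex domain. For linear forms in a cone of full dimension, the two decompositions hold together if and only if the Poincar\'e series diverges. We also obtain them for an arbitrary $\Ga$ whose Poincar\'e series diverges along a regular direction.
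\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a connected semisimple real algebraic group $G$, a minimal parabolic subgroup $P=MAN$ and a Zariski dense discrete subgroup $\Ga<G$. Write $\F=G/P$ and $\fa=\op{Lie}A$, and let $\La\subset\F$ be the limit set of $\Ga$. By Guivarc'h and Raugi \cite{GR}, the set $\E=\{[g]\in\Ga\ba G: gP\in\La\}$ is a finite disjoint union of $P^\circ$-minimal sets. We denote their collection by $\yg$.

Let $\psi\in\fa^*$ and let $\oi$ be the opposition involution. A $(\Ga,\psi)$-conformal measure $\nu$ on $\F$ determines an $NM$-invariant Burger--Roblin measure $m^{\BR}$ on $\Ga\ba G$. Together with a $(\Ga,\psi\circ\oi)$-conformal measure $\nu'$, it also determines an $AM$-invariant Bowen--Margulis--Sullivan measure $m^{\BMS}$. Every $\E_0\in\yg$ is $AN$-invariant, so the most ergodicity one can ask for is the following:
\begin{itemize}
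\item[(N)] $m^{\BR}=\sum_{\E_0\in\yg}m^{\BR}|_{\E_0}$, and each summand is $N$-ergodic;
\item[(A)] $m^{\BMS}=\sum_{\E_0\in\yg}m^{\BMS}|_{\E_0}$, and each summand is $A$-ergodic.
\end{itemize}

Lee and Oh \cite[Thm.~1.1]{LO2} proved (N) and (A) for Patterson--Sullivan measures of Borel Anosov subgroups. Kim \cite{Ki} extended this to measures of divergence type for Borel hypertransverse subgroups. These are transverse subgroups whose limit set is modelled on that of a proper action on a Gromov hyperbolic space. Choi and Kim \cite{CK} then classified the horospherical invariant measures on $\E$ for Borel Anosov and relatively Borel Anosov subgroups.

Less is known for a non-minimal parabolic subgroup $P_\theta$. In that case \cite{Ki} and \cite{CK} treat the horospherical foliation over $G/P_\theta$, which is a quotient of $G/N$ with non-compact fibres. Kim and Zimmer \cite{KZ} recently constructed conformal measures on $\F$ for $\theta$-transverse subgroups and forms $\psi\in\fa_\theta^*$, and proved an $AM$-ergodic dichotomy for $m^{\BMS}$. The aim of this paper is to prove (N) and (A) for every $\theta$, for more groups than the transverse ones, and for more forms than those in $\fa_\theta^*$.

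\medskip

Let $\Pi$ be the set of simple roots, $\mu:G\to\fa^+$ the Cartan projection and $\sigma:G\times\F\to\fa$ the Iwasawa cocycle. For $\al\in\Pi$, let $\chi_\al$ be the positive multiple of the fundamental weight fixed in section \ref{s.pre}. Throughout, $\theta\subset\Pi$ is non-empty and $\theta=\oi(\theta)$. This symmetry is no restriction for Anosov or transverse subgroups. Let $\La_\theta$ be the limit set in $\F_\theta=G/P_\theta$, where $P_\Pi=P$, and put
$$|g|=\sum_{\al\in\theta}\chi_\al(\mu(g)).$$

\begin{definition}\label{d.wt}
A point $x\in\La_\theta$ is a \emph{transverse point} if every sequence in $\Ga$ has a subsequence $\ga_n$ such that either $\ga_n\to x$, or
$$\sup_n\ \chi_\al\big(\mu(\ga_n^{-1})-\sigma(\ga_n^{-1},x)\big)<\infty\quad\text{for all }\al\in\theta .$$
We call $\Ga$ \emph{weakly $\theta$-transverse} if it has a transverse point and the set $\{\ga\in\Ga:|\ga|\le R\}$ is finite for every $R$.
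\end{definition}

The finiteness condition is automatic if $G$ is simple or $\theta=\Pi$. In a $\theta$-transverse subgroup, every point of $\La_\theta$ is a transverse point. Hence $\theta$-Anosov subgroups, relatively $\theta$-Anosov subgroups and their Zariski dense subgroups are weakly $\theta$-transverse. Unlike these, a weakly transverse subgroup may contain a diagonalizable copy of $\mathbb Z^2$.

We say that $\psi=\sum_{\al\in\Pi}c_\al\chi_\al$ is \emph{$\theta$-admissible} if
$$c_\al\le0\quad\text{for all }\al\in\Pi-\theta .$$
These forms make up a cone with non-empty interior which contains $\fa_\theta^*=\op{span}\{\chi_\al:\al\in\theta\}$. For $\theta=\Pi$ every form is admissible. We call $\psi$ \emph{critical} if the series
$$\sum_{\ga\in\Ga}e^{-\psi(\mu(\ga))-s|\ga|}$$
has abscissa of convergence $s=0$. It is \emph{of divergence type} if, in addition, the series diverges at $s=0$. Our main result is the following dichotomy.

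\begin{theorem}\label{main}
Let $\Ga<G$ be a Zariski dense weakly $\theta$-transverse subgroup, and let $\psi\in\fa^*$ be $\theta$-admissible.
\begin{enumerate}
\item If $\psi$ is of divergence type, then $\F$ carries a unique $(\Ga,\psi)$-conformal measure and a unique $(\Ga,\psi\circ\oi)$-conformal measure. Both are supported on $\La$, and {\rm(N)} and {\rm(A)} hold.
\item Otherwise, no Bowen--Margulis--Sullivan measure associated to $\psi$ is $AM$-ergodic. In particular, {\rm(A)} fails.
\end{enumerate}
\end{theorem}

In case (1), both measures have exactly $\#\yg$ ergodic components, and $m^{\BR}$-almost every $N$-orbit is dense in the set $\E_0$ containing it. Already for $\theta=\Pi$, the theorem removes the hypertransversality assumption from \cite{Ki}.

\begin{cor}\label{c.an}
Let $\Ga<G$ be Zariski dense and $\theta$-Anosov. For a $\theta$-admissible $\psi$, the following are equivalent:
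\begin{enumerate}
\item $\psi$ is critical;
\item $\psi$ is of divergence type;
\item there is a $(\Ga,\psi)$-conformal measure supported on $\La$.
\end{enumerate}
Statements {\rm(N)} and {\rm(A)} hold for all such $\psi$, and these forms are parametrized by $\br^{\#\theta-1}\times[0,\infty)^{\op{rank}G-\#\theta}$.
\end{cor}

For $\theta=\Pi$ this contains \cite[Thm.~1.1]{LO2}. For every $\theta$, it gives a family of $N$-ergodic Radon measures with $\op{rank}G-1$ parameters, whereas the forms considered in \cite{KZ} depend on $\#\theta-1$ parameters.

\begin{cor}\label{c.div}
Let $\Ga<\op{SL}_d(\br)$ be a discrete subgroup acting cocompactly on an irreducible, non-symmetric, properly convex domain $\Omega\subset\mathbb P(\br^d)$. Let $\delta$ be its critical exponent for the Hilbert metric, and let
$$\psi(\op{diag}(t_1,\dots,t_d))=\tfrac\delta2(t_1-t_d).$$
Then there is a unique $(\Ga,\psi)$-conformal measure on the full flag variety, and {\rm(N)} and {\rm(A)} hold.
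\end{cor}

The domain need not be strictly convex. For instance, Benoist's three-dimensional examples \cite{Be3} contain a diagonalizable $\mathbb Z^2$, so they are not transverse for any $\theta$. The Hilbert geodesic flow of such quotients was studied by Blayac \cite{Bl}.

Our last result needs no geometric assumption on $\Ga$. For a unit vector $u\in\op{int}\fa^+$ and $r>0$, set $\Ga_{u,r}=\{\ga\in\Ga: d(\mu(\ga),\br u)\le r\}$. Let $\La_u$ be the set of $gP\in\F$ such that $[g]\exp(tu)$ does not diverge in $\Ga\ba G$ as $t\to+\infty$.

\begin{theorem}\label{dir}
Let $\Ga<G$ be any Zariski dense discrete subgroup, $\psi\in\fa^*$ any linear form, and $\nu$ a $(\Ga,\psi)$-conformal measure. Suppose that
$$\sum_{\ga\in\Ga_{u,r}}e^{-\psi(\mu(\ga))}=\infty$$
for some unit vector $u\in\op{int}\fa^+$ and some $r>0$. Then $\nu$ is the only $(\Ga,\psi)$-conformal measure, $\nu(\La_u)=1$, and {\rm(N)} holds. Moreover, {\rm(A)} holds for any $(\Ga,\psi\circ\oi)$-conformal measure $\nu'$.
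\end{theorem}

Burger, Landesberg, Lee and Oh \cite[Thm.~1.4]{BLLO} obtained $\nu(\La_u)=1$ and (A) under the further assumptions that $\psi(u)>0$ and that $m^{\BMS}$ is ``$u$-balanced''. For $N$-invariant measures on directionally recurrent sets in products of rank one groups, see \cite{LLLO}.

\begin{remark}
Some hypothesis is needed in these results.
\begin{enumerate}
\item For a general $\Ga$, divergence of the full Poincar\'e series is not enough. Take the product of a lattice and a Schottky group in $\op{PSL}_2(\br)^2$, with the Lebesgue measure on $\F$.
\item Corollary \ref{c.an} fails for some critical forms with a positive coefficient outside $\theta$, by the example in \cite[Rem.~1.9]{KZ}.
\end{enumerate}
The optimal statement would be that (N) and (A) hold whenever $m^{\BMS}$ is $AM$-ergodic, for every Zariski dense discrete subgroup. Theorem \ref{main} proves this for weakly $\theta$-transverse groups and $\theta$-admissible forms. We have neither a proof nor a counterexample in general.
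\end{remark}

\subsection*{On the proofs}
The proofs of (N) in \cite{Ro,LO1,LO2,Ki} find essential values through a covering argument for a visual metric. No such metric is available here. We show instead that every set of positive measure has $\Ga$-translates of measure close to one (Proposition \ref{p.sat}), which is Jaworski's strong approximate transitivity \cite{Ja}. Along these translates, a $\Ga$-invariant function on $G/N$ can be rescaled to a limit which is invariant under both $\Ga$ and a maximal horospherical subgroup. The theorem of Guivarc'h and Raugi then gives (N). A two-sided version of the same property gives (A), in the spirit of the relative metric ergodicity of Bader and Furman \cite{BF}. No ergodic theorem for a flow is used.

The input is a second moment bound for shadows, a method going back to Aaronson and Sullivan \cite{AS}. One transverse point is enough for this bound. The main additional step is to show that most of the Poincar\'e series comes from elements far from \emph{all} walls of $\fa^+$ (Proposition \ref{p.reg}). This step plays the role of the boundary map of \cite{KZ}.

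\section{Preliminaries}\label{s.pre}

Choose a maximal compact subgroup $K$ with $G=KAN=KA^+K$ and $M=Z_K(A)$, where $A^+=\exp\fa^+$. Let $N^+$ be the horospherical subgroup opposite to $N$, and let $w_0\in K$ represent the longest Weyl element. We write $g^+=gP$ and $g^-=gw_0P$, and set $\F^{(2)}=\{(g^+,g^-):g\in G\}$. The Iwasawa cocycle is defined by $gk\in K\exp(\sigma(g,k^+))N$ for $k\in K$. We have $\mu(g^{-1})=\oi(\mu(g))$. Let $\pi_\theta:\F\to\F_\theta$ be the projection, and fix Riemannian metrics on $\F$ and $\F_\theta$. The notation $a\ll b$ means $a\le Cb$ for a constant $C$ that does not depend on the group elements or indices involved.

\subsection{Geometric measures}
A Borel probability measure $\nu$ on $\F$ is \emph{$(\Ga,\psi)$-conformal} if
$$\nu(\ga E)=\int_Ee^{-\psi(\sigma(\ga,\xi))}\,d\nu(\xi)\quad\text{for all $\ga\in\Ga$ and Borel $E\subset\F$.}$$
Let $\tilde\nu$ be its $M$-invariant lift to $K=G/AN$. The measure $m^{\BR}$ is induced by the measure $e^{\psi(\log a)}d\tilde\nu(k)\,da\,dn$ on $G=KAN$. The measure $m^{\BMS}$ is induced by
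$$e^{-\psi(\sigma(g^{-1},g^+)+\oi\sigma(g^{-1},g^-))}\,d\nu(g^+)\,d\nu'(g^-)\,da\,dm$$
in Hopf coordinates; see \cite[Sec.~4]{LO2}.

Only the measure classes will matter. The $N$-invariant functions on $(\Ga\ba G,m^{\BR})$ are the $\Ga$-invariant functions on $G/N=K\times A$, with the measure $\tilde\nu\otimes da$. The map $gA\mapsto(gAN,g^-)$ identifies $G/A$ with $\{(k,\eta)\in K\times\F:(k^+,\eta)\in\F^{(2)}\}$. The $A$-invariant functions on $(\Ga\ba G,m^{\BMS})$ are the $\Ga$-invariant functions on this set, with the measure $\tilde\nu\otimes\nu'$.

\subsection{Limit operators}
For each $\al\in\Pi$, fix an irreducible proximal representation $(\tau_\al,V_\al)$ whose highest weight $\chi_\al$ is a multiple of the fundamental weight of $\al$. We may arrange that $\chi_{\oi(\al)}=\chi_\al\circ\oi$. Give $V_\al$ a Euclidean norm for which $K$ is orthogonal and $A$ is symmetric. The facts recalled next are standard; see \cite[Ch.~6]{BQ}.

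Let $L_\al$ be the highest weight line, and put
$$L_\al(g^+)=\tau_\al(g)L_\al,\qquad H_\al(g^-)=\tau_\al(g)L_\al^\perp .$$
Each of the tuples $(L_\al(\xi))_{\al\in\theta}$ and $(H_\al(\xi))_{\al\in\theta}$ determines, and is determined by, $\pi_\theta(\xi)$. Points $x,y\in\F_\theta$ are in general position exactly when $L_\al(x)\not\subset H_\al(y)$ for all $\al\in\theta$. For a unit vector $v\in L_\al(\xi)$,
\begin{equation}\label{e.norm}
\begin{gathered}
\chi_\al(\mu(g))=\log\|\tau_\al(g)\|,\qquad \chi_\al(\sigma(g,\xi))=\log\|\tau_\al(g)v\|,\\
\al(\mu(g))=2\log\|\tau_\al(g)\|-\log\|{\wedge^2}\tau_\al(g)\| .
\end{gathered}
\end{equation}
In particular $|\cdot|$ is subadditive, $|g^{-1}|=|g|$, and $\mu(hgh')=\mu(g)+O(1)$ for $h,h'$ in a compact set.

Let $\T$ be the compact space of tuples $T=(T_\al)_{\al\in\Pi}$, where $T_\al\in\op{End}V_\al$ has norm one. For $g\in G$, define $[g]\in\T$ by $[g]_\al=\tau_\al(g)/\|\tau_\al(g)\|$. From now on, square brackets have this meaning. Write $|T_\al\xi|=\|T_\al v\|\in[0,1]$, with $v$ as above. For $\psi=\sum c_\al\chi_\al$, \eqref{e.norm} gives
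\begin{equation}\label{e.rn}
e^{-\psi(\sigma(g,\xi))}=e^{-\psi(\mu(g))}\prod_{\al\in\Pi}|[g]_\al\xi|^{-c_\al}.
\end{equation}

A sequence $g_n\in k_nA^+K$, with $k_n\in K$, \emph{converges to} $x\in\F_\theta$ if $\al(\mu(g_n))\to\infty$ for all $\al\in\theta$ and $k_nP_\theta\to x$. The Cartan decomposition shows that
\begin{equation}\label{e.conv}
\begin{aligned}
g_n\to x&\iff \im T_\al=L_\al(x),\\
g_n^{-1}\to x&\iff \ker T_\al=H_\al(x),
\end{aligned}
\end{equation}
where the conditions on the right are required for all $\al\in\theta$ and all limit points $T$ of $[g_n]$. If $g_n\to x\in\F$ and $[g_n]\to T$, then $g_n\xi\to x$ whenever $|T_\al\xi|\ne0$ for all $\al$.

The set $\La_\theta$ consists of the limits in $\F_\theta$ of sequences in $\Ga$. By Benoist \cite{Be1}, $\La=\La_\Pi$ is the unique $\Ga$-minimal subset of $\F$, it is Zariski dense, and $\La_\theta=\pi_\theta(\La)$. Thus an open set $U$ meeting $\La$ satisfies $\Ga U=\F$, and it has positive mass for every $\Ga$-quasi-invariant probability measure. Finitely many translates of $U\cap\La$ cover $\La$, so $U\cap\La$ is Zariski dense. Irreducibility now gives the following.
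\begin{itemize}
\item[(Z1)] Given finitely many proper subspaces $W_j\subset V_{\al_j}$ and an open set $U$ meeting $\La$, some $\xi\in U\cap\La$ has $L_{\al_j}(\xi)\not\subset W_j$ for all $j$.
\item[(Z2)] Given finitely many non-zero $Q_j,Q_j'\in\op{End}V_{\al_j}$, some $h\in\Ga$ has $Q_j\tau_{\al_j}(h)Q_j'\ne0$ for all $j$.
\end{itemize}

\subsection{Shadows}
Following Quint \cite{Q2}, for $g\in G$ and $\e>0$ set
$$Y^\theta_\e(g)=\{\xi\in\F:|[g]_\al\xi|\ge\e\text{ for all }\al\in\theta\},\qquad O^\theta_\e(g)=gY^\theta_\e(g).$$
Both sets are unions of fibres of $\pi_\theta$. If $g_n\to x\in\F_\theta$, then $\pi_\theta(O_\e^\theta(g_n))$ shrinks to $x$ by \eqref{e.conv}. Hence, for fixed $\e$,
\begin{equation}\label{e.diam}
\op{diam}\pi_\theta(O^\theta_\e(g))\to0\quad\text{as}\quad\min_{\al\in\theta}\al(\mu(g))\to\infty .
\end{equation}

\begin{lemma}\label{l.ball}
Let $U\subset\F$ be an open set meeting $\La$. There are $\e_U>0$ and open sets $U_1,\dots,U_k\subset U$, each meeting $\La$, such that for every $g\in G$ some $U_j$ is contained in $Y^\Pi_{\e_U}(g)$.
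\end{lemma}
\begin{proof}
For $T\in\T$, (Z1) gives $\xi\in U\cap\La$ with $|T_\al\xi|>0$ for all $\al$. A positive lower bound persists for all pairs near $(T,\xi)$. Now use the compactness of $\T$.
\end{proof}

We write $\e_0=\e_\F$ and $O_U(g)=g(U\cap Y^\Pi_{\e_U}(g))$. The next lemma is immediate from \eqref{e.rn} and Lemma \ref{l.ball}.

\begin{lemma}[Shadow lemma]\label{l.sh}
Let $\nu$ be $(\Ga,\psi)$-conformal and let $U$ be an open set meeting $\La$. Then, for $\ga\in\Ga$,
$$\nu(O_U(\ga))\asymp e^{-\psi(\mu(\ga))}.$$
If $\psi$ is $\theta$-admissible, then $\nu(O_\e^\theta(\ga))\ll_\e e^{-\psi(\mu(\ga))}$ for every $\e>0$.
\end{lemma}

\subsection{$P^\circ$-minimal sets}
The group $M$ permutes the members of $\yg$ transitively. Their common stabilizer $M_\Ga$ is a normal subgroup of $M$ containing $M^\circ$; see \cite{GR} and \cite[Sec.~3.1]{LO2}. If $\tilde\E_0\subset G$ is the preimage of $\E_0\in\yg$, then the fibre of $\tilde\E_0$ over a point of $\La$ is a single coset of $M_\Ga AN$. We use the following result of Guivarc'h and Raugi \cite[Thm.~1.9]{GR}, in the form given in \cite[Prop.~3.6]{LO2}.

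\begin{theorem}\label{t.GR}
Let $g\in G$ satisfy $g^\pm\in\La$. Consider all $b\in AM$ such that $g^{-1}\ga gh\in N^+bN$ for some $\ga\in\Ga$ and some $h\in N^+$ with $(gh)^+\in\La$. These elements generate a dense subgroup of $AM_\Ga$.
\end{theorem}

\section{Differentiating sequences}\label{s.diff}

In this section and the next two, $\Ga$ is any Zariski dense discrete subgroup, and $\nu,\nu'$ are conformal measures for $\psi$ and $\psi\circ\oi$. For a probability measure $p$ on $\Ga$, put $\check p(\ga)=p(\ga^{-1})$.

\begin{definition}\label{d.diff}
A sequence $(p_n)$ of probability measures on $\Ga$ \emph{differentiates} $\nu$ if there is an open set $U$ meeting $\La$ such that:
\begin{itemize}
\item[(a)] $\sum_\ga p_n(\ga)\op{diam}(\ga U)\to0$;
\item[(b)] the densities $\rho_n$ of $\sum_\ga p_n(\ga)\,\ga_*(\nu|_U)$ with respect to $\nu$ are bounded in $L^2(\nu)$.
\end{itemize}
\end{definition}

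Subsequences have the same properties. We may therefore assume that $\rho_n$ converges weakly to some $\rho\ge0$. Note that $\int\rho\,d\nu=\nu(U)>0$.

\begin{lemma}\label{l.diff}
Suppose that $(p_n)$ differentiates $\nu$. For every bounded Borel map $f$ from $\F$ to a separable Banach space,
$$\sum_\ga p_n(\ga)\iint_{U\times U}\|f(\ga\xi)-f(\ga\xi')\|\,d\nu(\xi)\,d\nu(\xi')\to0 .$$
\end{lemma}
\begin{proof}
For continuous $f$ this follows from (a). Replacing $f$ by $f'$ changes the sum by at most $2\|\rho_n\|_2\|f-f'\|_2$, and continuous maps are dense in $L^2$.
\end{proof}

\begin{prop}\label{p.sat}
Suppose that some sequence differentiates $\nu$.
\begin{enumerate}
\item The measure $\nu$ is $\Ga$-ergodic, and $\nu(\La)=1$.
\item For every proper subspace $W\subset V_\al$, the set $Z_W=\{\xi:L_\al(\xi)\subset W\}$ is $\nu$-null.
\item Let $\nu(B)>0$ and $\xi_0\in\op{supp}(\nu|_B)$. There is a sequence $\ga_n\in\Ga$ converging to $\xi_0$ such that, for $\nu$-a.e.\ $\xi$, we have $\ga_n\xi\in B$ for all large $n$.
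\end{enumerate}
\end{prop}
\begin{proof}
(1) If $B$ is $\Ga$-invariant, Lemma \ref{l.diff} applied to $1_B$ gives $\nu(U\cap B)\,\nu(U-B)=0$. Since $\Ga U=\F$, the set $B$ is null or conull. Each $\ga U$ meets $\La$, so (a) gives $\int d(\xi,\La)\rho(\xi)\,d\nu=0$. Thus $\nu(\La)>0$, and hence $\nu(\La)=1$.

We next claim that
\begin{equation}\label{e.loc}
\inf_{\ga\in\Ga}\nu(U-\ga^{-1}B)=0\quad\text{whenever }\nu(B)>0 .
\end{equation}
By ergodicity, we may replace $B$ by a translate with $\int_B\rho\,d\nu>0$. Then $\sum p_n(\ga)\nu(U\cap\ga^{-1}B)$ has a positive limit. On the other hand, Lemma \ref{l.diff} gives
$$\sum_\ga p_n(\ga)\,\nu(U\cap\ga^{-1}B)\,\nu(U-\ga^{-1}B)\to0 .$$
The claim follows.

(2) We may assume that $W$ is a hyperplane. If $\nu(Z_W)>0$, then \eqref{e.loc} gives hyperplanes $W_n$ with $\nu(U-Z_{W_n})\to0$. Pass to a subsequence with $W_n\to W'$. By Fatou's lemma, $\nu(U-Z_{W'})=0$. But $U-Z_{W'}$ is open and meets $\La$ by (Z1), which is a contradiction.

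(3) Choose $g_j\in\Ga$ converging to a point of $U\cap\La$, with $[g_j]$ convergent. By (2), $\nu(g_j^{-1}U)\to1$. For fixed $j$, quasi-invariance and \eqref{e.loc} make $\nu(g_j^{-1}U-(\ga g_j)^{-1}B)$ arbitrarily small. Hence $\sup_\ga\nu(\ga^{-1}B)=1$ for every $B$ of positive measure.

Apply this to $B_n=\{\xi\in B:d(\xi,\xi_0)<1/n\}$, and choose $\ga_n$ with $\nu(\ga_n^{-1}B_n)>1-2^{-n}$. For a.e.\ $\xi$, we have $\ga_n\xi\in B_n$ for all large $n$. So any limit point $T$ of $[\ga_n]$ satisfies $T_\al L_\al(\xi)\subset L_\al(\xi_0)$ for a.e.\ $\xi$. By (2), $\im T_\al=L_\al(\xi_0)$ for all $\al$. This means that $\ga_n\to\xi_0$.
\end{proof}

All our differentiating sequences come from the following criterion.

\begin{lemma}\label{l.crit}
Let $U$ be an open set meeting $\La$. Let $S_n\subset\Ga$ be non-empty finite sets, and put $z_n=\sum_{\ga\in S_n}e^{-\psi(\mu(\ga))}$. Suppose that:
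\begin{itemize}
\item[(i)] for all $\beta\in\Pi$ and $D>0$, the elements with $\beta(\mu(\ga))\le D$ contribute $o(z_n)$ to the sum $z_n$;
\item[(ii)] $\|\sum_{\ga\in S_n}1_{O_U(\ga)}\|_{L^2(\nu)}\ll z_n$.
\end{itemize}
Then some sequence $(p_n)$ differentiates $\nu$. If in addition
$$\Big\|\sum_{\ga\in S_n}1_{O_U(\ga^{-1})}\Big\|_{L^2(\nu')}\ll z_n,$$
then $(p_n)$ can be chosen so that $(\check p_n)$ differentiates $\nu'$.
\end{lemma}
\begin{proof}
Take $U_1,\dots,U_k$ from Lemma \ref{l.ball}. After passing to a subsequence, there are fixed indices $j,j'$ such that the elements $\ga\in S_n$ with
$$U_j\subset Y^\Pi_{\e_U}(\ga)\quad\text{and}\quad U_{j'}\subset Y^\Pi_{\e_U}(\ga^{-1})$$
contribute at least $z_n/k^2$ to $z_n$. Let $p_n$ be proportional to $e^{-\psi(\mu(\ga))}$ on these elements, and zero elsewhere. Condition (a) for $U_j$ follows from (i) and \eqref{e.diam}. By \eqref{e.rn}, the density of $\ga_*(\nu|_{U_j})$ is $\ll e^{\psi(\mu(\ga))}1_{O_U(\ga)}$, so (b) follows from (ii). The same argument applies to $\check p_n$ and $U_{j'}$, because $\mu(\ga^{-1})=\oi(\mu(\ga))$.
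\end{proof}

\section{$N$-ergodic decompositions of BR-measures}

\begin{theorem}\label{t.N}
If some sequence differentiates $\nu$, then {\rm(N)} holds.
\end{theorem}
\begin{proof}
Since $\nu(\La)=1$, the measure $m^{\BR}$ is carried by $\E$. Let $f:G/N\to[0,1]$ be a $\Ga$-invariant Borel function. It suffices to prove that $f$ is right $AM_\Ga$-invariant almost everywhere. Indeed, the restriction of $f$ to $\tilde\E_0/N$ is then a $\Ga$-invariant function of $g^+\in\La$, and so it is constant by Proposition \ref{p.sat}(1).

Convolving on the right with an approximate identity in $C_c(AM)$, we may assume that $f_k(b):=f(kbN)$ is continuous in $b\in AM$ for every $k\in K$. By Lusin's theorem, the map $k\mapsto f_k\in C(AM)$ is continuous on a compact set $K_0$ of almost full $\tilde\nu$-measure. As $f_{km}(b)=f_k(mb)$, it is also continuous on $K_0M$. We thus obtain a compact set $B\subset\F$, of measure as close to one as we wish, such that $f$ is continuous on the preimage of $B$ in $G/N$. We will show that $f$ is $AM_\Ga$-invariant on the fibre over each $\xi_0\in\op{supp}(\nu|_B)$.

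Take $\ga_n\to\xi_0$ from Proposition \ref{p.sat}(3). Passing to a subsequence, write $\ga_n=k_na_n\ell_n^{-1}\in KA^+K$ with $k_n\to k$ and $\ell_n\to\ell$. Then $k^+=\xi_0$. Also $\ga_n^{-1}\to\ell^-$, so $\ell^-\in\La$. By Proposition \ref{p.sat}, there is a $\Ga$-invariant conull set $\La'\subset\La\cap\ell N^+e^+$ such that each $\xi\in\La'$ satisfies $\ga_n\xi\in B$ for all large $n$.

Let $y=\ell hbN$, where $h\in N^+$, $b\in AM$ and $(\ell h)^+\in\La'$. For large $n$, we have $\ell_n^{-1}\ell hb\in h_nb_nN$ with $h_n\to h$ in $N^+$ and $b_n\to b$ in $AM$. Since $\al(\log a_n)\to\infty$ for all $\al\in\Pi$,
$$\ga_n\,y\,a_n^{-1}=k_n(a_nh_na_n^{-1})b_nN\to kbN .$$
These points eventually lie over $B$. Therefore
\begin{equation}\label{e.blow}
f(ya_n^{-1})=f(\ga_nya_n^{-1})\to f_k(b).
\end{equation}

Now let $\ga\in\Ga$, and write $\ell^{-1}\ga\ell h\in h'b_0N$ with $h'\in N^+$ and $b_0\in AM$. Then $\ga y=\ell h'b_0bN$, and $f(\ga ya_n^{-1})=f(ya_n^{-1})$. Applying \eqref{e.blow} to both $y$ and $\ga y$ gives
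\begin{equation}\label{e.per}
f_k(b_0b)=f_k(b)\quad\text{for all }b\in AM .
\end{equation}
The set $\La'$ is dense in $\La$, and $b_0$ depends continuously on $h$. So \eqref{e.per} holds whenever $(\ell h)^+\in\La$ and $\ell^{-1}\ga\ell h\in N^+b_0N$.

Choose $g\in\ell N^+$ with $g^+\in\La$. Then $g^-=\ell^-\in\La$, and replacing $\ell$ by $g$ does not change the set of these elements $b_0$. By Theorem \ref{t.GR}, $f_k$ is left $AM_\Ga$-invariant. This subgroup is normal in $AM$, so $f_k$ is right $AM_\Ga$-invariant as well.
\end{proof}

\section{$A$-ergodic decompositions of BMS-measures}

\begin{theorem}\label{t.A}
If $(p_n)$ differentiates $\nu$ and $(\check p_n)$ differentiates $\nu'$, then {\rm(A)} holds.
\end{theorem}
\begin{proof}
By Proposition \ref{p.sat}, $m^{\BMS}$ is carried by $\E$, and $G/A$ is conull in $(K\times\F,\tilde\nu\otimes\nu')$. Let $\Phi:K\times\F\to[0,1]$ be a $\Ga$-invariant Borel function. It suffices to show that $\Phi(k,\cdot)$ is $\nu'$-essentially constant for a.e.\ $k$. Then $\Phi$ is a $\Ga$-invariant function on $G/AN$, and Theorem \ref{t.N} applies.

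Let $U'$ be the open set associated to $(\check p_n)$. Define a function on $\F$ by
$$\Delta(k^+)=\int_M\iint_{U'\times U'}|\Phi(km,\eta)-\Phi(km,\eta')|\,d\nu'(\eta)\,d\nu'(\eta')\,dm .$$
Apply Lemma \ref{l.diff} to $(\check p_n)$ and the map $\eta\mapsto\Phi(\cdot,\eta)\in L^1(\tilde\nu)$. Since $\Phi(k,\ga^{-1}\eta)=\Phi(\ga k,\eta)$, and the actions of $\Ga$ and $M$ on $K=G/AN$ commute, we get
$$\sum_\ga p_n(\ga)\int_\F\Delta(\ga\xi)\,d\nu(\xi)\to0 .$$
In particular $\int\Delta\rho\,d\nu=0$, so $B=\{\Delta=0\}$ has positive measure. By invariance, $\Phi(k,\cdot)$ is essentially constant on $\ga U'$ for a.e.\ $k$ lying over $\ga B$.

It remains to show that, for each $\e>0$, the set
$$Z=\F-\bigcup\{\ga B:\ga\in\Ga,\ \nu'(\ga U')>1-\e\}$$
is $\nu$-null. Suppose not. Proposition \ref{p.sat}(3) gives a sequence $\ga_n$, converging to a point of $\F$, with $\nu(\ga_n^{-1}Z)\to1$. We may assume that $[\ga_n^{-1}]$ converges and that $\ga_n^{-1}\to y\in\La$. Choose $h\in\Ga$ with $y\in hU'$. By Proposition \ref{p.sat}(2) for $\nu'$, we have $\ga_n^{-1}\eta\to y$ for $\nu'$-a.e.\ $\eta$. Hence $\nu'(\ga_nhU')\to1$. But $\nu(hB)>0$, so $Z$ meets $\ga_nhB$ for all large $n$. This contradicts the definition of $Z$.
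\end{proof}

\section{Weakly transverse subgroups}\label{s.wt}

We prove Theorem \ref{main} in this section. By \eqref{e.norm} and \eqref{e.conv}, a point $x\in\La_\theta$ is transverse exactly when every $T$ in the closure of $\{[\ga]:\ga\in\Ga\}$ satisfies one of the following:
\begin{equation}\label{e.alt}
\begin{aligned}
&\ker T_\al=H_\al(x)&&\text{for all }\al\in\theta,\quad\text{or}\\
&T_\al L_\al(x)\ne0&&\text{for all }\al\in\theta .
\end{aligned}
\end{equation}

Recall that $\Ga$ is \emph{$\theta$-transverse} if $\al(\mu(\ga))\to\infty$ as $\ga\to\infty$ in $\Ga$ for every $\al\in\theta$, and distinct points of $\La_\theta$ are in general position. For such a group, either $T$ is invertible, or there is $y\in\La_\theta$ with $\ker T_\al=H_\al(y)$ for all $\al\in\theta$. So \eqref{e.alt} holds for every $x\in\La_\theta$. Also $|\ga|\to\infty$, so $\Ga$ is weakly $\theta$-transverse.

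From now on, $\Ga$ is weakly $\theta$-transverse with transverse point $x$, and $\psi=\sum c_\al\chi_\al$ is $\theta$-admissible. Then $\psi\circ\oi$ is also $\theta$-admissible. For $\B\subset\Ga$, put
$$\PP_s(\B)=\sum_{\ga\in\B}e^{-\psi(\mu(\ga))-s|\ga|},\qquad\PP(\B)=\PP_0(\B).$$

\subsection{Intersecting shadows}
For $t>0$, let $\Sigma_t$ be the set of $\ga\in\Ga$ such that $\ga^{-1}\in kA^+K$ for some $k\in K$ with $d(kP_\theta,x)<t$, and $\al(\mu(\ga))>1/t$ for all $\al\in\theta$. Thus $\ga_n^{-1}\to x$ if and only if, for each $t$, we have $\ga_n\in\Sigma_t$ for all large $n$.

Using (Z1), fix an open set $U_\theta\subset\F_\theta$ which meets $\La_\theta$ and whose closure consists of points in general position with $x$. Put $U=\pi_\theta^{-1}(U_\theta)$. By \eqref{e.conv}, there is $\e_1>0$ such that, for all small $t$,
\begin{equation}\label{e.U}
U\subset Y^\theta_{\e_1}(\ga)\quad\text{for all }\ga\in\Sigma_t .
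\end{equation}
The next lemma localizes at $x$ the nesting property of shadows known for transverse groups \cite{CZZ,KOW}.

\begin{lemma}\label{l.al}
There are $t,C>0$ for which \eqref{e.U} and the following hold. Let $\ga,\ga'\in\Sigma_t$ satisfy $|\ga|\le|\ga'|$ and $\ga U\cap\ga'U\ne\emptyset$, and put $\delta=\ga^{-1}\ga'$. Then for all $\al\in\theta$:
\begin{enumerate}
\item $\chi_\al(\mu(\ga'))\ge\chi_\al(\mu(\ga))+\chi_\al(\mu(\delta))-C$;
\item $\al(\mu(\ga'))\ge\al(\mu(\ga))+1$ if $|\ga'|\ge|\ga|+C$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that $\ga_n,\ga_n',\delta_n$ violate (1) or (2) for $t=1/n$ and $C=n$. In either case $|\delta_n|\to\infty$, by subadditivity. We may assume that $[\delta_n]\to T$.

Suppose first that $T_\al L_\al(x)\ne0$ for all $\al\in\theta$. Every limit point of $[(\ga_n')^{-1}]_\al$ has image $L_\al(x)$, and $\ga_n^{-1}=\delta_n(\ga_n')^{-1}$. Hence $|\ga_n|\ge|\delta_n|+|\ga_n'|-O(1)$. This contradicts $|\ga_n|\le|\ga_n'|$.

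By \eqref{e.alt}, we therefore have $\ker T_\al=H_\al(x)$ for all $\al\in\theta$. So $\delta_n^{-1}\to x$, and \eqref{e.U} applies to $\delta_n$ as well as to $\ga_n$. Choose $\zeta_n\in U$ with $\delta_n\zeta_n\in U$. For $\al\in\theta$ and large $n$,
\begin{align*}
\chi_\al(\mu(\ga_n'))&\ge\chi_\al\big(\sigma(\ga_n,\delta_n\zeta_n)+\sigma(\delta_n,\zeta_n)\big)\\
&\ge\chi_\al(\mu(\ga_n))+\chi_\al(\mu(\delta_n))+2\log\e_1 .
\end{align*}
Since $\|{\wedge^2}\tau_\al(\cdot)\|$ is submultiplicative, \eqref{e.norm} now gives
$$\al(\mu(\ga_n'))\ge\al(\mu(\ga_n))+\al(\mu(\delta_n))+4\log\e_1 .$$
As $\al(\mu(\delta_n))\to\infty$, both (1) and (2) hold for large $n$, which is a contradiction.
\end{proof}

Fix this $t$, and put $S=\Sigma_t\cap\Sigma_t^{-1}$. In the situation of Lemma \ref{l.al},
\begin{equation}\label{e.sub}
|\delta|\le|\ga'|-|\ga|+C\,\#\theta,\qquad e^{-\psi(\mu(\ga'))}\ll e^{-\psi(\mu(\ga))}e^{-\psi(\mu(\delta))}.
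\end{equation}
For the second bound, each $\chi_\al\circ\mu$ is subadditive. For $\al\in\theta$ we also have the reverse inequality (1), and for $\al\notin\theta$ we have $c_\al\le0$.

The next two proofs use finite correcting sets, as in \cite{AMS} and \cite{Q1}.

\begin{lemma}\label{l.cor}
There is a finite set $\mathcal H\subset\Ga$ such that $\mathcal H\ga\mathcal H$ meets $S$ for every $\ga\in\Ga$.
\end{lemma}
\begin{proof}
Choose $g_j\in\Ga$ with $g_j\to x$, $[g_j]\to Q$ and $[g_j^{-1}]\to Q'$. Given $T\in\T$, (Z2) provides $h,h'\in\Ga$ such that
$$Q_\al\tau_\al(h)T_\al\tau_\al(h')Q'_\al\ne0\quad\text{for all }\al\in\theta .$$
This operator has image $L_\al(x)$ and kernel $H_\al(x)$. By \eqref{e.conv}, there are an index $j$ and a neighborhood of $T$ such that $g_jh\ga h'g_j^{-1}\in S$ whenever $[\ga]$ lies in this neighborhood. Finitely many such neighborhoods cover $\T$.
\end{proof}

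\begin{lemma}\label{l.thin}
Suppose that $\PP_s(\Ga)<\infty$ for all $s>0$. Then:
\begin{enumerate}
\item $\sup_R\PP(\{\ga:R\le|\ga|\le R+1\})<\infty$;
\item $\PP(\{\ga:\al(\mu(\ga))\le D\})<\infty$ for all $\al\in\theta$ and $D>0$.
\end{enumerate}
The hypothesis holds whenever a $(\Ga,\psi)$-conformal measure exists.
\end{lemma}
\begin{proof}
By Lemma \ref{l.cor}, it suffices to bound $\PP(\B)$, where $\B$ is the intersection of $S$ with one of the sets in (1) or (2). In both cases the family $\{\ga U:\ga\in\B\}$ has bounded multiplicity. For (1), the first bound in \eqref{e.sub} confines $\delta$ to a finite set that does not depend on $R$. For (2), consider the $\ga\in\B$ for which $\ga U$ contains a given point. By Lemma \ref{l.al}(2), their lengths lie in at most $D+1$ intervals of length $C$, and the previous case applies to each interval.

If a conformal measure $\nu$ exists, then $\nu(\ga U)\gg e^{-\psi(\mu(\ga))}$ by Lemma \ref{l.sh}. Bounded multiplicity gives (1), and (1) implies that $\PP_s(\Ga)<\infty$ for all $s>0$.

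Now assume only that $\PP_s(\Ga)<\infty$ for all $s>0$. Fix $\xi_*\in\F$. We claim that there is a finite set $\mathcal H'\subset\Ga$ such that, for all $\ga,\delta\in\Ga$, some $h\in\mathcal H'$ satisfies
$$h\delta\xi_*\in U\quad\text{and}\quad\mu(\ga h\delta)=\mu(\ga)+\mu(\delta)+O(1).$$
By compactness, it suffices to find, for each $(T,T',\xi)\in\T\times\T\times\F$, an element $h\in\Ga$ with $h\xi\in U$ and $T_\al\tau_\al(h)T'_\al\ne0$ for all $\al\in\Pi$. By (Z1), choose $y\in U\cap\La$ with $T_\al L_\al(y)\ne0$ for all $\al$. Choose $g_j\in\Ga$ with $g_j\to y$ and $[g_j]\to Q$. By (Z2), choose $h_0\in\Ga$ with $Q_\al\tau_\al(h_0)T'_\al\ne0$ and $Q_\al\tau_\al(h_0)L_\al(\xi)\ne0$ for all $\al$. Then $h=g_jh_0$ works for large $j$, proving the claim.

Suppose that $\{\ga U:\ga\in\B\}$ has multiplicity at most $k$. If $g=\ga h\delta$ as above, then $g\xi_*\in\ga U$. So each $g$ arises from at most $k\,\#\mathcal H'$ pairs $(\ga,\delta)\in\B\times\Ga$. Hence $\PP_s(\B)\PP_s(\Ga)\ll k\,\PP_s(\Ga)$, uniformly for $0<s\le1$. Dividing by $\PP_s(\Ga)$ and letting $s\to0$ gives $\PP(\B)\ll k$.
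\end{proof}

\subsection{Existence of conformal measures}
We use a variant of Patterson's construction.

\begin{prop}\label{p.ex}
If $\psi$ is of divergence type, then there is a $(\Ga,\psi)$-conformal measure on $\F$.
\end{prop}
\begin{proof}
Write $\psi=\psi_1+\psi_2$, where $\psi_1=\sum_{\al\in\theta}c_\al\chi_\al$. Let $m_o$ be the $K$-invariant probability measure on $\F$. For $0<s\le1$, set
$$w_s(\ga,\xi)=e^{-s|\ga|-\psi_1(\mu(\ga))-\psi_2(\sigma(\ga,\xi))},$$
and define a measure $\nu_s$ by
$$\int f\,d\nu_s=\frac1{\PP_s(\Ga)}\sum_{\ga\in\Ga}\int f(\ga\xi)\,w_s(\ga,\xi)\,dm_o(\xi).$$
By admissibility, $w_s(\ga,\xi)\le e^{-s|\ga|-\psi(\mu(\ga))}$. By Lemma \ref{l.ball}, the reverse inequality holds up to a constant on a set of $\xi$ whose $m_o$-measure is bounded below. So the $\nu_s$ have a finite non-zero weak limit point $\nu$ as $s\to0$.

Fix $g\in\Ga$. The quotient $w_s(g\ga,\xi)/w_s(\ga,\xi)$ is uniformly bounded, and it equals
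$$\exp\big(-s(|g\ga|-|\ga|)-\psi_1(\mu(g\ga)-\mu(\ga))-\psi_2(\sigma(g,\ga\xi))\big).$$
Fix $\e>0$, and suppose that $\xi\in Y^\theta_\e(\ga)$ and $\min_{\al\in\theta}\al(\mu(\ga))>D$. For $\al\in\theta$, the number $\chi_\al(\mu(g\ga)-\mu(\ga))=\log\|\tau_\al(g)[\ga]_\al\|$ then differs from $\chi_\al(\sigma(g,\ga\xi))$ by an amount tending to zero as $D\to\infty$. This is because $[\ga]_\al$ is close to a rank one operator with image $L_\al(\ga\xi)$. For these pairs $(\ga,\xi)$, the quotient is therefore uniformly close to $e^{-\psi(\sigma(g,\ga\xi))}$ when $D$ is large and $s$ is small.

Since $\PP_s(\Ga)\to\infty$, Lemma \ref{l.thin}(2) shows that, as $s\to0$, the remaining pairs have total normalized weight at most
$$o(1)+\sup_{T\in\T}m_o\{\xi:\min_{\al\in\theta}|T_\al\xi|<\e\}.$$
The supremum tends to zero with $\e$, by the compactness of $\T$. Substituting $g\ga$ for $\ga$ in the definition of $\nu_s$, we conclude that
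$$\int f(g^{-1}\xi)\,d\nu(\xi)=\int f(\xi)\,e^{-\psi(\sigma(g,\xi))}\,d\nu(\xi)\quad\text{for all }f\in C(\F).$$
After normalization, $\nu$ is conformal.
\end{proof}

\subsection{Second moment and regularity}
In this subsection, $\psi$ is of divergence type and $\nu$ is any $(\Ga,\psi)$-conformal measure. Put
$$S_n=\{\ga\in S:|\ga|\le n\},\qquad z_n=\PP(S_n).$$
By Lemmas \ref{l.cor} and \ref{l.thin}(1), for every fixed $C'$ we have
\begin{equation}\label{e.comp}
\PP(\{\ga\in\Ga:|\ga|\le n+C'\})\ll z_n+1 .
\end{equation}
In particular $z_n\to\infty$. By \eqref{e.U} and Lemma \ref{l.sh}, $\nu(\ga U)\asymp e^{-\psi(\mu(\ga))}$ for $\ga\in S$. Summing over intersecting pairs with $|\ga|\le|\ga'|$, and using \eqref{e.sub} and \eqref{e.comp}, we get for large $n$
\begin{equation}\label{e.L2}
\Big\|\sum_{\ga\in S_n}1_{\ga U}\Big\|_{L^2(\nu)}^2\ll\sum_{\ga\in S_n}\ \sum_{|\delta|\le n+C\#\theta}e^{-\psi(\mu(\ga))}e^{-\psi(\mu(\delta))}\ll z_n^2 .
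\end{equation}

\begin{prop}\label{p.reg}
For all $\beta\in\Pi$ and $D>0$,
$$\PP(\{\ga\in S_n:\beta(\mu(\ga))\le D\})=o(z_n).$$
\end{prop}
\begin{proof}
For $\beta\in\theta$, this follows from Lemma \ref{l.thin}(2). Suppose that it fails for some $\beta\notin\theta$ and some $D$. We will construct a probability measure with infinitely many atoms whose masses are bounded below.

For $\ga\in S$, let $\nu_\ga=e^{\psi(\mu(\ga))}\nu|_{\ga U}$. Its total mass is $\asymp1$. For $f\in C(\F)$, let $\bar f$ be the conditional expectation of $f$ given $\pi_\theta$, with respect to $\nu$. Set
$$\osc(f,\ga)=\min_{c\in\br}\int|\bar f-c|\,d\nu_\ga .$$
We claim that
\begin{equation}\label{e.osc}
\frac1{z_n}\sum_{\ga\in S_n}e^{-\psi(\mu(\ga))}\osc(f,\ga)\to0 .
\end{equation}
If $\bar f$ is replaced by $\phi\circ\pi_\theta$ with $\phi\in C(\F_\theta)$, this follows from \eqref{e.diam}, \eqref{e.U} and the case $\beta\in\theta$. By \eqref{e.L2}, the replacement changes the left side by $O(\|\bar f-\phi\circ\pi_\theta\|_2)$, which can be made arbitrarily small. This proves the claim.

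Apply \eqref{e.osc} to a countable dense subset of $C(\F)$. By our assumption, we obtain a sequence $\ga_n\in S$ with $\beta(\mu(\ga_n))\le D$ such that $\osc(f,\ga_n)\to0$ for all $f\in C(\F)$. We may assume that $[\ga_n]\to T$, and that the normalized measures $\nu_{\ga_n}/\nu_{\ga_n}(\F)$ converge to a probability measure $\lambda$. By \eqref{e.norm}, $T_\beta$ has rank at least two.

Put $\varphi_n(\xi)=\prod_\al|[\ga_n]_\al\xi|^{-c_\al}$. By \eqref{e.rn}, $\nu_{\ga_n}=(\ga_n)_*(\varphi_n\nu|_U)$. By \eqref{e.U} and admissibility, $\varphi_n\le C_1$ on $U$ for some constant $C_1$. Let $E\subset U$ be a Borel union of fibres of $\pi_\theta$. Then so is $\ga_nE$, and hence $f$ and $\bar f$ have the same $\nu_{\ga_n}$-integral over $\ga_nE$. The constants realizing $\osc(f,\ga_n)$ converge to $\lambda(f)$, as we see by taking $E=U$. So for every such $E$ and every $f\ge0$,
\begin{equation}\label{e.up}
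\limsup_{n\to\infty}\int_Ef(\ga_n\xi)\varphi_n(\xi)\,d\nu(\xi)\le C_1\,\lambda(f)\,\nu(E).
\end{equation}

By (Z1), there is an open set $U_0\subset U$ meeting $\La$ on which all the functions $|T_\al\xi|$ are bounded away from zero. On $U_0$, we have $\varphi_n\ge c_1>0$ for large $n$, and $L_\beta(\ga_n\xi)\to T_\beta L_\beta(\xi)$.

Let $y\in U_0\cap\La$, and choose $g_j\in\Ga$ converging to $y$. Put
$$O_j=O^\Pi_{\e_0}(g_j)\subset E_j=O^\theta_{\e_0}(g_j).$$
The sets $O_j$ shrink to $y$, and $E_j\subset U$ for large $j$. By Lemma \ref{l.sh}, $\nu(O_j)\ge c_2\nu(E_j)>0$, with $c_2$ independent of $y$ and $j$. Apply \eqref{e.up} with $E=E_j$ and $f(\xi)=f_0(L_\beta(\xi))$, where $f_0\ge0$ is continuous on $\mathbb P(V_\beta)$. Restricting the integral to $O_j$ and letting $j\to\infty$, we get
$$c_1c_2\,f_0(T_\beta L_\beta(y))\le C_1\,\lambda(f).$$
So the image of $\lambda$ in $\mathbb P(V_\beta)$ has an atom of mass at least $c_1c_2/C_1$ at $T_\beta L_\beta(y)$, for every $y\in U_0\cap\La$. Since $\op{rank}T_\beta\ge2$, the preimage of a line under $T_\beta$ is a proper subspace. By (Z1), there are therefore infinitely many such atoms. This is the desired contradiction.
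\end{proof}

\subsection{Proof of Theorem \ref{main}}
(1) If $\psi$ is of divergence type, then so is $\psi\circ\oi$, as one sees by substituting $\ga^{-1}$ for $\ga$. By Proposition \ref{p.ex}, conformal measures exist for both forms. Let $\nu,\nu'$ be any such pair. The sets $S_n$ are symmetric, and the numbers $z_n$ are the same for $\psi$ and $\psi\circ\oi$. Since $O_U(\ga)\subset\ga U$, Proposition \ref{p.reg} and \eqref{e.L2}, the latter applied to both $\nu$ and $\nu'$, verify all the hypotheses of Lemma \ref{l.crit}. Theorems \ref{t.N} and \ref{t.A} give (N) and (A).

By Proposition \ref{p.sat}(1), every $(\Ga,\psi)$-conformal measure is ergodic and supported on $\La$. If $\nu_1,\nu_2$ are two of them, then $(\nu_1+\nu_2)/2$ is another. The density of $\nu_1$ with respect to it is $\Ga$-invariant, hence constant. Thus $\nu_1=\nu_2$. The same applies to $\psi\circ\oi$.

(2) Suppose that conformal measures $\nu,\nu'$ exist, but $\psi$ is not of divergence type. By the last assertion of Lemma \ref{l.thin}, $\PP(\Ga)<\infty$.

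By \eqref{e.conv}, no $T$ in the closure of $\{[\ga]:\ga\in\Ga-\Sigma_t\}$ satisfies the first alternative of \eqref{e.alt}. So all of them satisfy the second. By compactness, there are $0<\e\le\e_1$ and an open set $U'\supset\pi_\theta^{-1}(x)$ such that $U'\subset Y_\e^\theta(\ga)$ for all $\ga\in\Ga-\Sigma_t$. Together with \eqref{e.U}, this shows that for every $\ga\in\Ga$,
$$\ga(U\times U')\subset(O^\theta_\e(\ga)\times\F)\cup(\F\times O^\theta_\e(\ga)).$$
By Lemma \ref{l.sh} and the Borel--Cantelli lemma, $\nu\otimes\nu'$-a.e.\ point lies in only finitely many of the sets $\ga(U\times U')$.

If $m^{\BMS}$ were $AM$-ergodic, then $\Ga$ would act ergodically on $(\F^{(2)},\nu\otimes\nu')$. Almost every orbit would then be dense in the support of this measure. By (Z1), the open set $U\times U'$ contains infinitely many points of $(\La\times\La)\cap\F^{(2)}$, and these lie in the support. So almost every orbit would meet $U\times U'$ infinitely often, which is a contradiction. Finally, (A) implies $AM$-ergodicity, because $M$ permutes $\yg$ transitively. \qed

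\section{Directional Poincar\'e series}

In this section, $\Ga$ is any Zariski dense discrete subgroup. We abbreviate $O(g)=O^\Pi_{\e_0}(g)=O_\F(g)$. We first check that these shadows behave like the usual ones in $G/K$.

\begin{lemma}\label{l.geo}
There is a compact set $\mathcal C\subset G$ such that $g\in k\exp(\mu(g))\,\mathcal C$ whenever $g\in G$, $k\in K$ and $k^+\in O(g)$.
\end{lemma}
\begin{proof}
Write $g=k\exp(v)n\ell^{-1}$ with $v\in\fa$, $n\in N$ and $\ell\in K$. Then $\ell^+=g^{-1}k^+\in Y^\Pi_{\e_0}(g)$, so $v=\sigma(g,\ell^+)=\mu(g)+O(1)$. It remains to bound $n$.

Let $h\in N^+$ be the image of $n^{-1}$ under the Cartan involution, so that $\tau_\al(h)$ is the transpose of $\tau_\al(n)$. For a unit vector $v_\al\in L_\al$,
$$\|\tau_\al(h)v_\al\|=e^{-\chi_\al(v)}\|\tau_\al(\exp(v)n)^{\mathsf t}v_\al\|\le e^{\chi_\al(\mu(g)-v)}\le\e_0^{-1},$$
while $\langle\tau_\al(h)v_\al,v_\al\rangle=1$. So $h^+$ stays in a fixed compact subset of the open cell $N^+e^+$. Hence $h$ and $n$ are bounded.
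\end{proof}

\subsection*{Proof of Theorem \ref{dir}}
Write $\mu(\ga)=t(\ga)u+v(\ga)$ with $v(\ga)\perp u$. Note that $t(\ga)\ge0$. Put
$$Z_r(R)=\sum_{\|v(\ga)\|\le r,\ t(\ga)\le R}e^{-\psi(\mu(\ga))}.$$

Suppose that $O(\ga)\cap O(\ga')\ne\emptyset$ and $s:=t(\ga')-t(\ga)\ge0$. Put $\delta=\ga^{-1}\ga'$ and $d=\|v(\ga')-v(\ga)\|$. By Lemma \ref{l.geo}, $\delta\in\mathcal C^{-1}\exp(\mu(\ga')-\mu(\ga))\,\mathcal C$. The Cartan projection is $1$-Lipschitz on $G/K$. So there is a constant $C_0$, depending only on $\mathcal C$, such that
\begin{equation}\label{e.dir}
\|\mu(\delta)-su\|\le C_0+d,\qquad\|\mu(\ga')-\mu(\ga)-\mu(\delta)\|\le C_0+2d .
\end{equation}
In particular, the shadows of the elements with $\|v(\ga)\|\le r$ and $R\le t(\ga)\le R+1$ have multiplicity bounded independently of $R$. By Lemma \ref{l.sh},
\begin{equation}\label{e.shell}
Z_r(R+1)-Z_r(R)\ll_r1 .
\end{equation}

Set $r_0=C_0+1$. The balancedness assumption of \cite{BLLO} is replaced by the following estimate:
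\begin{equation}\label{e.bal}
Z_r(R)\ll_rZ_{r_0}(R)+1\quad\text{for every }r>0 .
\end{equation}
To prove it, cover the ball of radius $r$ in $u^\perp$ by finitely many sets of diameter at most one. Let $\B$ consist of the $\ga$ with $t(\ga)\le R$ for which $v(\ga)$ lies in a given one of these sets. Go through $\B$ in order of increasing $t$, and keep an element if its shadow is disjoint from the shadows of all elements kept before. This gives a subset $\B'$ with disjoint shadows, so $\sum_{\ga\in\B'}e^{-\psi(\mu(\ga))}\ll1$.

For each $\ga'\in\B$, there is $\ga\in\B'$ with $t(\ga)\le t(\ga')$ and $O(\ga)\cap O(\ga')\ne\emptyset$. Applying \eqref{e.dir} with $d\le1$, we get
$$\sum_{\ga'\in\B}e^{-\psi(\mu(\ga'))}\ll\sum_{\ga\in\B'}e^{-\psi(\mu(\ga))}\,Z_{r_0}(R+r_0)\ll Z_{r_0}(R+r_0).$$
Together with \eqref{e.shell}, this proves \eqref{e.bal}.

Now let $S_n=\{\ga\in\Ga_{u,r_0}:t(\ga)\le n\}$ and $z_n=Z_{r_0}(n)$. By the hypothesis and \eqref{e.bal}, $z_n\to\infty$. Using \eqref{e.dir} with $d\le2r_0$, and then \eqref{e.shell} and \eqref{e.bal}, we obtain
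\begin{equation}\label{e.L2d}
\Big\|\sum_{\ga\in S_n}1_{O(\ga)}\Big\|^2_{L^2(\nu)}\ll z_n\,Z_{3r_0}(n+3r_0)\ll z_n^2 .
\end{equation}
Since $u$ is regular, only finitely many $\ga\in\Ga_{u,r_0}$ have $\beta(\mu(\ga))\le D$, for any $\beta\in\Pi$ and $D>0$. So Lemma \ref{l.crit} applies with $U=\F$, and Theorem \ref{t.N} gives (N). Uniqueness follows as in the proof of Theorem \ref{main}.

If $\nu'$ is given, then \eqref{e.L2d} for $\psi\circ\oi$ and $\oi(u)$ is the remaining hypothesis of Lemma \ref{l.crit}. Theorem \ref{t.A} then gives (A).

Finally, the functions $z_n^{-1}\sum_{\ga\in S_n}1_{O(\ga)}$ are bounded in $L^2(\nu)$ and have integrals $\gg1$. They tend to zero at every point lying in only finitely many of these shadows. So the set of points lying in infinitely many of them has positive measure. By Lemma \ref{l.geo}, this set is contained in $\La_u$. Since $\La_u$ is $\Ga$-invariant, ergodicity gives $\nu(\La_u)=1$. \qed

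\section{Anosov subgroups and divisible convex sets}

\subsection{Proof of Corollary \ref{c.an}}
Let $\Ga$ be $\theta$-Anosov, and let $l$ be a word length on $\Ga$. We use the following facts; see \cite{GGKW}. The group $\Ga$ is word hyperbolic and $\theta$-transverse, and $l(\ga)+1\asymp|\ga|+1$. There is an equivariant homeomorphism $\zeta:\partial\Ga\to\La_\theta$ such that $\ga_n\to\zeta(y)$ whenever $\ga_n\to y$ in $\Ga\cup\partial\Ga$.

These facts give $\e>0$ such that
\begin{equation}\label{e.an}
\|[\ga]_\al[\delta]_\al\|\ge\e\quad\text{whenever $\al\in\theta$ and $l(\ga\delta)=l(\ga)+l(\delta)$.}
\end{equation}
Indeed, along a sequence of counterexamples both $\ga_n$ and $\delta_n$ tend to infinity. After passing to a subsequence, $\ga_n^{-1}$ and $\delta_n$ converge to the two ends of a geodesic. The images of these ends under $\zeta$ are in general position, and \eqref{e.conv} gives a contradiction.

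Put $a_n=\sum_{l(\ga)=n}e^{-\psi(\mu(\ga))}$. By \eqref{e.an} and admissibility, $a_{n+m}\le Ca_na_m$ for some $C$. If $\sum a_n<\infty$, then $Ca_n<1$ for some $n\ge1$, and so $a_n$ decays exponentially. The abscissa of convergence is then negative. This proves (1)$\Rightarrow$(2). The implication (2)$\Rightarrow$(1) holds by definition, and (2)$\Rightarrow$(3) is part of Theorem \ref{main}.

Assume (3), and let $\nu$ be such a measure. Given $\xi\in\La$, take a geodesic ray $(\ga_n)$ from $e$ to $\zeta^{-1}(\pi_\theta(\xi))$. Apply \eqref{e.an} to $\ga_n$ and $\ga_n^{-1}\ga_m$, and let $m\to\infty$. This gives $\xi\in O_\e^\theta(\ga_n)$. Hence, for each $n$, the shadows $O_\e^\theta(\ga)$ with $l(\ga)=n$ cover $\La$. By Lemma \ref{l.sh}, $a_n\gg1$. Together with the last assertion of Lemma \ref{l.thin}, this gives (2).

Since $\|\mu(\ga)\|\ll l(\ga)$ and $\Ga$ is infinite with at most exponential growth, the abscissa of convergence is a real number for every $\psi$. So each line $\psi+\br\sum_{\al\in\theta}\chi_\al$ contains exactly one critical form. This gives the stated parametrization. \qed

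\subsection{Proof of Corollary \ref{c.div}}
By Benoist \cite{Be2}, $\Ga$ is Zariski dense. By Zimmer's rank rigidity theorem \cite{Zi}, $\Ga$ contains a rank one element $g$ in the sense of Islam \cite{Is}. Thus $g$ and $g^{-1}$ are proximal, and the attracting point $p\in\partial\Omega$ of $g$ is $C^1$ and strongly extremal. In particular, $\Omega$ has a unique supporting hyperplane $H$ at $p$, and $H\cap\overline\Omega=\{p\}$.

Let $\theta=\{\al_1,\al_{d-1}\}$. Take for $\tau_{\al_1}$ and $\tau_{\al_{d-1}}$ the standard representation and its dual, so that $|\ga|=\log\|\ga\|+\log\|\ga^{-1}\|$. The powers $g^n$ converge to $x=(p,H)$, so $x\in\La_\theta$. We claim that $x$ is a transverse point.

Let $\ga_n\to\infty$ in $\Ga$, with $\ga_n/\|\ga_n\|\to Q$ and $\ga_n^{-1}/\|\ga_n^{-1}\|\to Q'$. Then $QQ'=0$. Regard $p$ and $H$ as subspaces of $\br^d$. The first alternative of \eqref{e.alt} says that $\ker Q=H$ and $\im Q'=p$. The second says that $p\not\subset\ker Q$ and $\im Q'\not\subset H$.

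Up to sign, $Q'$ maps a closed convex cone over $\overline\Omega$ into itself, and the transpose of $Q$ does the same for the dual cone. Both cones have non-empty interior. So $\im Q'$ is spanned by points of $\overline\Omega$, and $\ker Q$ is an intersection of hyperplanes disjoint from $\Omega$. It follows that
$$\im Q'\subset H\ \Rightarrow\ \im Q'=p\ \Rightarrow\ p\subset\ker Q\ \Rightarrow\ \ker Q=H\ \Rightarrow\ \im Q'\subset H .$$
Thus either all four conditions hold or none does, which proves the claim. Hence $\Ga$ is weakly $\theta$-transverse.

The form $\psi=\frac\delta2(\chi_{\al_1}+\chi_{\al_{d-1}})$ is admissible. For a base point $o\in\Omega$, the Hilbert distance satisfies $d_\Omega(o,\ga o)=\frac12|\ga|+O(1)$ by \cite[Prop.~10.1]{DGK}. So $\psi$ is critical. The Hilbert metric is geodesic and the action is cocompact. Therefore the counting function $n(R)=\#\{\ga:d_\Omega(o,\ga o)\le R\}$ satisfies $n(R+R')\ll n(R)\,n(R')$. By Fekete's lemma, $n(R)\gg e^{\delta R}$, and so $\sum_\ga e^{-\delta d_\Omega(o,\ga o)}=\infty$. Hence $\psi$ is of divergence type, and Theorem \ref{main} applies. \qed

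\end{document}
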